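\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\av}[1]{\langle #1 \rangle}

\title[The initial-to-final-state problem on closed orbifolds]{Non-uniqueness in the
initial-to-final-state inverse problem on closed orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

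\begin{document}

\begin{abstract}
The initial-to-final-state inverse problem asks whether the Schr\"odinger evolution at a
single time determines the potential, up to an unavoidable additive constant. For decaying
time-independent potentials in Euclidean space the answer is yes. We show that on closed
Riemannian orbifolds the answer is no, in every dimension at least two and for smooth real
potentials. Uniqueness also fails on convex surfaces that are arbitrarily close to the round
sphere and have a single vertex. For rotation-invariant metrics and potentials on a sphere
with cone angles $2\pi/p$ and $2\pi/q$ we find the exact condition: a counterexample exists
if and only if $p\neq q$ and $p+q$ is rational. In this class, therefore, uniqueness holds at
every time on smooth spheres, and the orbifolds that admit a counterexample are precisely the
bad ones. The counterexamples come from the exceptional Jacobi polynomials. The uniqueness
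proof expands stationary states at high energy and evaluates the expansion at a fictitious
angular momentum, for which both poles become regular points. The problem for general smooth
closed manifolds is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Consider a quantum particle that moves on a Riemannian space $(M,g)$ in a bounded real
potential $V$, independent of time. Its wave function solves
\[
\left\{
\begin{aligned}
& i\partial_t u=-\Delta_g u+Vu && \text{in } (0,T)\times M,\\
& u(0,\cdot)=f && \text{in } M.
\end{aligned}
\right.
\]
Writing $H=-\Delta_g+V$, the state at time $T$ is obtained from $f$ through the unitary
operator
\[
\U_T=e^{-iTH}:L^2(M)\to L^2(M),
\]
which is called the \emph{initial-to-final-state map}. The inverse problem is to recover $V$
from $\U_T$ for one value of $T>0$, the metric being known. Adding an element of
$(2\pi/T)\Z$ to $V$ does not change $\U_T$, and the question is whether this is the only
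ambiguity.

The problem is due to Caro and Ruiz \cite{CR}, who proved uniqueness in Euclidean space for
time-dependent potentials that decay faster than any exponential. For time-independent
potentials, Ca\~nizares, Caro, Parissis and Zacharopoulos reduced the decay to a power
\cite{CCPZ1} and later to integrability, allowing critical singularities \cite{CCPZ2}.
Stability was established in \cite{CZ}. All these results are Euclidean. The uniqueness
question on compact manifolds is raised in \cite{CCPZ1}, and we are not aware of a published
answer.

The difficulty on a compact connected space is that the spectrum is discrete and $\U_T$ sees
it only modulo $2\pi/T$. If no other eigenvalue of $H_1=-\Delta_g+V_1$ is congruent to the
lowest one, then the ground state of $H_1$ spans an eigenspace of $\U_T$. It is then an
eigenfunction of any $H_2=-\Delta_g+V_2$ with the same map, and $V_1-V_2$ is constant. So
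the question concerns resonant times. At such times a boundary can destroy uniqueness:
infinitely many potentials on $(0,\pi)$ have the Dirichlet eigenvalues $1,4,9,\dots$
\cite{PT}, and all of them satisfy $\U_{2\pi}=\Id$.

This paper has two aims. The first is to show that uniqueness can fail without any boundary.
The second is to identify, among spheres of revolution, the geometric feature responsible for
the failure. To state the results, let $p,q>0$. A \emph{spindle of type $(p,q)$} is a sphere
$M$ whose metric, away from two poles, is
\[
g=\dd r^2+\rho(r)^2\,\dd\theta^2,\qquad 0<r<\ell,\quad \theta\in\R/2\pi\Z,
\]
where $\rho\in C^\infty(\R)$ is odd, $2\ell$-periodic and positive on $(0,\ell)$, with
$\rho'(0)=1/p$ and $\rho'(\ell)=-1/q$. The cone angles at the poles are $2\pi/p$ and
$2\pi/q$. A \emph{radial potential} is a real, even, $2\ell$-periodic function
$V\in C^\infty(\R)$ of the variable $r$. We define $H$ as the Friedrichs extension from
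smooth functions supported away from the poles.

For $p=q=1$ these are the smooth rotation-invariant metrics and potentials on $\Sph^2$. For
$p,q\in\N$ they are smooth metrics and potentials on a closed orbifold. This orbifold is
\emph{bad}, that is, not covered by a manifold, exactly when $p\neq q$ \cite{Sc}. In both
cases $H$ is the usual operator, because points have zero capacity.

\begin{main-theorem}\label{th:counter}\sl
Let $p,q>0$ be such that $p\neq q$ and $p+q\in\Q$, and write
\[
\sigma=\frac{p+q}{2},\qquad \delta=\frac{q-p}{2},\qquad
G(r)=\sigma^2+\delta^2-2\sigma\delta\cos r .
\]
On the spindle of type $(p,q)$ with $\ell=\pi$ and $\rho=G^{-1/2}\sin r$, consider the radial
potentials
\[
V_1=-G^{1/4}\big(\partial_r^2+\cot r\,\partial_r\big)G^{-1/4},\qquad
V_2=V_1-2\,\partial_r^2\log(\sigma-\delta\cos r).
\]
Let $\U^1_T$ and $\U^2_T$ be their initial-to-final-state maps. If $k\in\N$ satisfies
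$k\sigma\in\N$, then
\[
\U^1_T=\U^2_T=\Id\qquad\text{for } T=2\pi k^2,
\]
although $V_1-V_2$ is not constant.
\end{main-theorem}

\begin{main-theorem}\label{th:unique}\sl
Let $V_1$ and $V_2$ be radial potentials on any spindle of type $(p,q)$, and assume that
$p=q$ or $p+q\notin\Q$. Then, for every $T>0$,
\[
\U^1_T=\U^2_T\ \Rightarrow\ V_1-V_2 \text{ is a constant in } (2\pi/T)\Z .
\]
\end{main-theorem}

The hypotheses of the two theorems are complementary. Hence some spindle of type $(p,q)$
carries a radial counterexample if and only if $p\neq q$ and $p+q\in\Q$. For integers $p$ and
$q$, this says that the orbifold is bad. A concrete case is the teardrop $p=1$, $q=3$, where
\[
g=\dd r^2+\frac{\sin^2r}{5-4\cos r}\,\dd\theta^2,\qquad
V_2-V_1=\frac{2-4\cos r}{(2-\cos r)^2}.
\]
Theorem~\ref{th:counter} also gives counterexamples in every higher dimension, and on convex
surfaces close to the round sphere (Corollary~\ref{cor:examples}). Theorem~\ref{th:unique}
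extends to smooth rotationally symmetric spheres of any dimension (Remark~\ref{rm:higher}).

Every metric in Theorem~\ref{th:counter} has at least one conic point. We do not decide
whether uniqueness holds for arbitrary potentials on every smooth closed manifold. The
theorem does show that no proof of such a statement can carry over to orbifolds.

We now describe the proofs. Separating variables turns $H$ into a family of perturbed Jacobi
operators, with exponents $\alpha=p|m|$ and $\beta=q|m|$, where $m\in\Z$ is the angular
momentum. To prove Theorem~\ref{th:counter} we need one perturbation that is isospectral for
all $m$ at once. We take the potential found by Quesne \cite{Qu}, whose eigenfunctions are
given by the exceptional Jacobi polynomials of G\'omez-Ullate, Kamran and Milson \cite{GKM}.
Its isospectrality in one dimension is known, and \cite{STZ} explains it by Darboux
transformations. This potential depends on the exponents only through $\beta/\alpha$, a fact
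used by Post, Tsujimoto and Vinet \cite{PTV} to take a classical limit. The new observation
is that on a spindle this ratio equals $q/p$ for every $m\neq0$, and that the remaining case
$m=0$ is isospectral as well.

For Theorem~\ref{th:unique} we test an orthogonality relation on stationary states of high
energy, a technique used in Euclidean space in \cite{CCPZ1}. If $V_1-V_2$ has a non-zero
Fourier coefficient, the relation forces the asymptotic expansion of the eigenvalues to
terminate, for each $m$. The first coefficient that has to vanish is a polynomial in $m^2$,
so it also vanishes for non-integer $m$. When $p=q$, the choice $m=1/(2p)$ removes the
singularities at both poles. The coefficient then becomes a variance, as in the classical
asymptotics for Hill's equation, and its vanishing determines the potential up to a constant.

An operator with $\U_T=\Id$ is said to have a perfect revival. Potentials on the line with
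this property are constructed in \cite{DT}. On smooth spheres, related questions about the
degeneracy of eigenvalue clusters were studied in \cite{We,Gu,Ze}. The two-dimensional
systems of \cite{PTV} use the exceptional potential in the angular variable of a planar
sector, with fixed exponents and singular walls. Here it acts in the radial variable, and the
potentials are bounded.

Section~\ref{sec:states} constructs the stationary states. Section~\ref{sec:orth} contains
the orthogonality relation and its consequence for the eigenvalues.
Theorems~\ref{th:counter} and~\ref{th:unique} are proved in Sections~\ref{sec:counter}
and~\ref{sec:unique}.

\section{Stationary states}\label{sec:states}

This section describes the eigenfunctions of $H$ with fixed angular momentum and large
energy. After fixing two spaces of functions, we recall the eigenfunctions of the Jacobi
operator and correct them to account for a smooth perturbation. We then apply the outcome to
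spindles. Throughout, $\|\cdot\|$ is the norm of $L^2(0,\pi)$.

\subsection{Even and odd functions}
Let $\Ev$ and $\Od$ be the spaces of real, smooth, $2\pi$-periodic functions that are even and
odd, respectively, and set
\[
\av{f}=\frac1\pi\int_0^\pi f(r)\,\dd r .
\]
By Taylor's formula, $\Od=(\sin r)\,\Ev$, and an element of $\Ev$ that vanishes at $0$ and
$\pi$ belongs to $(\sin^2r)\,\Ev$. Differentiation maps each of $\Ev$ and $\Od$ into the
other. A function $f\in\Ev$ has a primitive in $\Od$ if and only if $\av f=0$.

We shall use the following cancellation. If $P=e/\sin^2r$ and $B=h\sin r$ with $e,h\in\Ev$,
then
\begin{equation}\label{eq:cancel}
2B'P+BP'=\frac{2h'e+he'}{\sin r}\in\Ev .
\end{equation}

\subsection{Jacobi states}
Fix $\alpha,\beta\geq0$ and define
\[
P=P_{\alpha,\beta}=\frac{\alpha^2-1/4}{4\sin^2(r/2)}+\frac{\beta^2-1/4}{4\cos^2(r/2)},
\qquad
\omega=\Big(\sin\frac r2\Big)^{\alpha+1/2}\Big(\cos\frac r2\Big)^{\beta+1/2}.
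\]
Both $P\sin^2r$ and $(\omega'/\omega)\sin r$ belong to $\Ev$. Write
\[
s=\frac{\alpha+\beta+1}{2},\qquad \nu_n=n+s,\qquad n\in\N_0 .
\]
Let $\phi_n=\omega h_n$, where $h_n$ is the Jacobi polynomial of degree $n$ and parameters
$(\alpha,\beta)$ evaluated at $\cos r$, multiplied by the positive constant that makes
$\|\phi_n\|=1$. We need the following classical facts \cite[Chapter IV]{Sz}. The functions
$\phi_n$ form an orthonormal basis of $L^2(0,\pi)$, we have $h_n(0)\neq0$, and
\begin{equation}\label{eq:jacobi}
\phi_n''=(P-\nu_n^2)\phi_n .
\end{equation}
Moreover,
\begin{equation}\label{eq:recurrence}
(\cos r)\,\phi_n=\mathsf a_{n+1}\phi_{n+1}+\mathsf b_n\phi_n+\mathsf a_n\phi_{n-1},
\qquad \mathsf a_n\to\tfrac12,\quad \mathsf b_n\to0 .
\end{equation}
Let $J=J_{\alpha,\beta}$ be the Friedrichs extension of $-\partial_r^2+P$ from
$C_c^\infty(0,\pi)$.

\begin{lemma}\label{lem:jacobi}\sl
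The following statements hold.
\begin{enumerate}
\item[(i)] The space $\omega\Ev$ is contained in the domain of $J$. In particular, the
eigenvalues of $J$ are the numbers $\nu_n^2$, with eigenfunctions $\phi_n$.
\item[(ii)] If $B\in\Od$, then $B\phi_n'\in\omega\Ev$ and $\|B\phi_n'\|=O(n)$ as
$n\to\infty$.
\item[(iii)] If $W\in\Ev$ and $d\in\N$, then
\[
\lim_{n\to\infty}\int_0^\pi W\phi_n\phi_{n+d}\,\dd r=\av{W\cos(d\,\cdot)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:jacobi} with $n=0$,
\[
(-\partial_r^2+P)(\omega h)=\omega\big(s^2h-h''-2(\omega'/\omega)h'\big).
\]
For $h\in\Ev$ the right-hand side is in $\omega\Ev\subset L^2(0,\pi)$. For
$h\in C_c^\infty(0,\pi)$ the same formula shows that the quadratic form of $J$ at $\omega h$
equals
\begin{equation}\label{eq:form}
\int_0^\pi\big(|h'|^2+s^2|h|^2\big)\,\omega^2\,\dd r .
\end{equation}
Since $\omega^2\leq Cr(\pi-r)$, there are logarithmic cut-offs
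$\chi_\varepsilon\in C_c^\infty(0,\pi)$ such that $0\le\chi_\varepsilon\le1$,
$\chi_\varepsilon\to1$ pointwise and $\|\omega\chi_\varepsilon'\|\to0$. Approximating
$h\in\Ev$ by $\chi_\varepsilon h$, we see that $\omega h$ is in the form domain, and that the
form is still given by \eqref{eq:form}. This proves (i).

In particular, $\|\omega h_n'\|^2=\nu_n^2-s^2$. Statement (ii) follows by writing
$B\phi_n'=(B\omega'/\omega)\phi_n+B\omega h_n'$, because $B\omega'/\omega$ and $Bh_n'$ belong
to $\Ev$.

For (iii), suppose first that $W=Q(\cos r)$ with $Q$ a polynomial. By
\eqref{eq:recurrence}, the integral converges to the $(0,d)$ entry of $Q((S+S^*)/2)$, where
$S$ is the shift on $\ell^2(\Z)$. This entry is $\av{W\cos(d\,\cdot)}$. The general case
follows by uniform approximation.
\end{proof}

\subsection{The correction terms}
We look for eigenfunctions of $J+w$, with $w\in\Ev$, in the form $A\phi_n+B\phi_n'$. This
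ansatz is standard in uniform asymptotics \cite{Ol}.

\begin{lemma}\label{lem:identity}\sl
Let $w,A\in\Ev$, $B\in\Od$ and $c\in\R$. Then $A\phi_n+B\phi_n'$ is in the domain of $J$, and
\[
(J+w-\nu_n^2-c)(A\phi_n+B\phi_n')=F_0\phi_n+F_1\phi_n',
\]
where
\begin{align*}
F_0&=2\nu_n^2B'-A''-(2B'P+BP')+(w-c)A\in\Ev,\\
F_1&=-2A'-B''+(w-c)B\in\Od .
\end{align*}
\end{lemma}

\begin{proof}
The function lies in $\omega\Ev$, so Lemma~\ref{lem:jacobi} gives the first claim. By
\eqref{eq:jacobi}, its second derivative is
\[
\big[A''+(A+2B')(P-\nu_n^2)+BP'\big]\phi_n+\big[2A'+B''+B(P-\nu_n^2)\big]\phi_n' ,
\]
and the identity follows. That $F_0\in\Ev$ is a consequence of \eqref{eq:cancel}.
\end{proof}

Given $w\in\Ev$ and any function $P$ with $P\sin^2r\in\Ev$, we define
\begin{equation}\label{eq:gamma}
B_1(r)=-\frac12\int_0^r\big(w-\av w\big),\qquad
\gamma(P,w)=\big\langle (B_1')^2-(2B_1'P+B_1P')\big\rangle .
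\end{equation}
Here $B_1\in\Od$, so $\gamma(P,w)$ is finite by \eqref{eq:cancel}. It is the sum of a
quadratic form in $w$ and a bilinear form in $(P,w)$, and
\begin{equation}\label{eq:variance}
\gamma(0,w)=\tfrac14\big\langle(w-\av w)^2\big\rangle .
\end{equation}

\begin{proposition}\label{prop:states}\sl
Let $w\in\Ev$, and let $\lambda_0\leq\lambda_1\leq\dots$ be the eigenvalues of $J+w$. The
corresponding real orthonormal eigenfunctions $\psi_n$ can be chosen so that, as
$n\to\infty$,
\[
\lambda_n=\nu_n^2+\av w+\frac{\gamma(P,w)}{\nu_n^2}+O(n^{-3}),\qquad
\|\psi_n-\phi_n\|=O(n^{-1}).
\]
\end{proposition}

\begin{proof}
Write $E=\nu_n^2$ and $\gamma=\gamma(P,w)$. Set $A_1=-(B_1'+B_1^2)/2\in\Ev$ and define
$B_2\in\Od$ by
\[
2B_2'=A_1''+(2B_1'P+B_1P')+\gamma-(B_1')^2-B_1^2B_1' .
\]
This is possible because the right-hand side is in $\Ev$ and has mean zero: the terms $A_1''$
and $B_1^2B_1'$ are derivatives of elements of $\Od$, and the remaining terms have mean zero
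by \eqref{eq:gamma}. We apply Lemma~\ref{lem:identity} with
\[
A=1+\frac{A_1}{E},\qquad B=\frac{B_1}{E}+\frac{B_2}{E^2},\qquad c=\av w+\frac\gamma E .
\]
Since $w-c=-2B_1'-\gamma/E$, the terms of order $1$ and $E^{-1}$ cancel, leaving
\begin{align*}
F_0&=-E^{-2}\big(2B_2'P+B_2P'+\gamma A_1\big),\\
F_1&=-E^{-2}\big(B_2''+2B_1'B_2+\gamma B_1\big)-E^{-3}\gamma B_2 .
\end{align*}
By \eqref{eq:cancel} and Lemma~\ref{lem:jacobi}(ii), the function $f_n=A\phi_n+B\phi_n'$
satisfies
\begin{equation}\label{eq:quasimode}
\|(J+w-E-c)f_n\|=O(n^{-3}),\qquad \|f_n-\phi_n\|=O(n^{-1}).
\end{equation}
The min-max principle gives
\begin{equation}\label{eq:minmax}
|\lambda_k-\nu_k^2|\leq\|w\|_{L^\infty}\qquad\text{for all } k\in\N_0 .
\end{equation}
Thus $|\lambda_k-E-c|\geq n$ for all $k\neq n$, once $n$ is large. Expanding $f_n$ in the
basis $(\psi_k)$, we deduce from \eqref{eq:quasimode} that its component orthogonal to
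$\psi_n$ has norm $O(n^{-4})$. With the right choice of sign, this gives
$\|\psi_n-\phi_n\|=O(n^{-1})$. The coefficient of $\psi_n$ in $f_n$ then tends to $1$, so
\eqref{eq:quasimode} also gives $\lambda_n-E-c=O(n^{-3})$.
\end{proof}

\subsection{Separation of variables}
Replacing $(g,V,T)$ by $(c^2g,c^{-2}V,c^2T)$ changes neither $\U_T$ nor the type of a
spindle. We therefore assume from now on that $\ell=\pi$. Then $\rho=\kappa\sin r$, where
$\kappa\in\Ev$ is positive, $\kappa(0)=1/p$ and $\kappa(\pi)=1/q$. Define
\begin{equation}\label{eq:ab}
a=\frac{\kappa^{-2}-p^2\cos^2(r/2)-q^2\sin^2(r/2)}{\sin^2r},\qquad
b=-\frac14+\frac{(\partial_r^2+\cot r\,\partial_r)\sqrt\kappa}{\sqrt\kappa}.
\end{equation}
Both functions belong to $\Ev$; for $a$, note that the numerator vanishes at $0$ and $\pi$.

\begin{lemma}\label{lem:separation}\sl
Let $V$ be a radial potential. The unitary map
\[
(f_m)_{m\in\Z}\in\bigoplus_{m\in\Z}L^2(0,\pi)\longmapsto
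\sum_{m\in\Z}(2\pi\rho(r))^{-1/2}f_m(r)e^{im\theta}\in L^2(M)
\]
identifies $H$ with the direct sum of the operators
\[
J_{p|m|,q|m|}+m^2a+b+V,\qquad m\in\Z .
\]
\end{lemma}

\begin{proof}
Finite sums with $f_m\in C_c^\infty(0,\pi)$ are a core for the form of $H$, and on them $H$
acts diagonally by
\[
-\partial_r^2+\frac{m^2}{\rho^2}+\frac{(\sqrt\rho)''}{\sqrt\rho}+V .
\]
It remains to observe that
\[
\frac1{\rho^2}=\frac{p^2}{4\sin^2(r/2)}+\frac{q^2}{4\cos^2(r/2)}+a,\qquad
\frac{(\sqrt\rho)''}{\sqrt\rho}=-\frac1{4\sin^2r}+b,
\]
and that $4/\sin^2r=1/\sin^2(r/2)+1/\cos^2(r/2)$.
\end{proof}

\section{Orthogonality and resonance}\label{sec:orth}

In this section $V_1$ and $V_2$ are radial potentials on a spindle of type $(p,q)$. We write
$H_j=-\Delta_g+V_j$ and $W=V_2-V_1$. We first derive an orthogonality relation between
eigenfunctions, and then test it on the states of Proposition~\ref{prop:states}.

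\begin{proposition}\label{prop:orth}\sl
Assume that $\U_T^1=\U_T^2$ and let $j\in\{1,2\}$. If $u$ and $v$ are eigenfunctions of $H_j$
whose eigenvalues satisfy $\lambda-\lambda'\notin(2\pi/T)\Z$, then
\[
\int_M W u\overline v=0 .
\]
\end{proposition}

\begin{proof}
The operators $H_1$ and $H_2$ have the same domain. The unitary operator
$\U=\U_T^1=\U_T^2$ preserves this domain and commutes with both of them. It therefore
commutes with multiplication by $W$. Hence $Wu$ and $v$ lie in the eigenspaces of $\U$ for
the distinct eigenvalues $e^{-iT\lambda}$ and $e^{-iT\lambda'}$, and these are orthogonal.
\end{proof}

\begin{proposition}\label{prop:resonance}\sl
Assume that $\U_T^1=\U_T^2$ and that $W$ is not constant. Then $p+q\in\Q$, and
\[
\gamma\big(P_{p|m|,q|m|},\,m^2a+b+V_j\big)=0\qquad\text{for all } m\in\Z,\ j\in\{1,2\}.
\]
\end{proposition}

\begin{proof}
Fix $m$ and $j$, and use the notation of Proposition~\ref{prop:states} with $\alpha=p|m|$,
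$\beta=q|m|$ and $w=m^2a+b+V_j$. Since $W\in\Ev$ is not constant, there is $d\in\N$ with
$\av{W\cos(d\,\cdot)}\neq0$. By Lemma~\ref{lem:jacobi}(iii) and
Proposition~\ref{prop:states},
\[
\int_0^\pi W\psi_n\psi_{n+d}\,\dd r\neq0
\]
for all large $n$. Lemma~\ref{lem:separation} and Proposition~\ref{prop:orth} then show that
$\lambda_{n+d}-\lambda_n$ belongs to the discrete group $\Lambda=(2\pi/T)\Z$.

Write $\lambda_n=\nu_n^2+\av w+\varepsilon_n$, so that $\varepsilon_n\to0$. For large $n$ we
have
\[
x_n:=2dn+2ds+d^2+\varepsilon_{n+d}-\varepsilon_n\in\Lambda .
\]
Since $x_{n+1}-x_n\to2d$, it follows that $2d\in\Lambda$. The sequence $x_n-2dn$ is thus
eventually in $\Lambda$, and it converges to $2ds+d^2$. As $\Lambda$ is discrete, we obtain
\[
2ds+d^2\in\Lambda,\qquad \varepsilon_{n+d}=\varepsilon_n\quad\text{for all large } n .
\]

The quotient of the two elements $2ds+d^2$ and $2d$ of $\Lambda$ is rational, so $s\in\Q$.
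For $m=1$ this says that $p+q\in\Q$. Finally, a sequence that is eventually periodic and
tends to zero is eventually zero. Therefore
$\gamma(P,w)=\lim_{n\to\infty}\nu_n^2\varepsilon_n=0$.
\end{proof}

\section{Proof of Theorem~\ref{th:counter}}\label{sec:counter}

We first show that, for the perturbation in Theorem~\ref{th:counter}, the ansatz of
Lemma~\ref{lem:identity} gives exact eigenfunctions. We then compute the two
initial-to-final-state maps and derive the other examples announced in the introduction.

\subsection{One perturbation for all angular momenta}
Since $\sigma>|\delta|>0$, we can define
\[
y=\frac{\delta}{\sigma-\delta\cos r}\in\Ev,\qquad \eta=y\sin r\in\Od .
\]
Then $\eta=\partial_r\log(\sigma-\delta\cos r)$, so that $W=V_2-V_1=-2\eta'$. Direct
differentiation gives
\begin{equation}\label{eq:y}
y'=-y^2\sin r,\qquad \eta'=y\cos r-y^2\sin^2r=y\cos r-\eta^2 .
\end{equation}
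For $m\neq0$ the next result is, in different notation, that of \cite{Qu}. We give a direct
proof, which covers $m=0$ and takes care of the domains.

\begin{proposition}\label{prop:isospectral}\sl
For every $m\in\Z$, the eigenvalues of $J_{p|m|,q|m|}+W$ are
\[
\nu_n^2=\big(n+\sigma|m|+\tfrac12\big)^2,\qquad n\in\N_0 .
\]
\end{proposition}

\begin{proof}
Write $J=J_{p|m|,q|m|}$ and $P=P_{p|m|,q|m|}$. From
\begin{equation}\label{eq:G}
G=p^2\cos^2(r/2)+q^2\sin^2(r/2)=(\sigma-\delta\cos r)^2+\delta^2\sin^2r
\end{equation}
we get
\[
P=\frac{m^2G-1/4}{\sin^2r}=\delta^2m^2\Big(\frac1{\eta^2}+1\Big)-\frac1{4\sin^2r}.
\]
Using \eqref{eq:cancel} and \eqref{eq:y} for the last term, we find
\begin{equation}\label{eq:etaP}
2\eta'P+\eta P'=2\delta^2m^2\eta'+\tfrac12y^2 .
\end{equation}

We apply Lemma~\ref{lem:identity} with $w=-2\eta'$, $c=0$, $B=\eta$ and
\[
A=\nu_n^2-\delta^2m^2-\tfrac14-\tfrac12y\cos r .
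\]
By \eqref{eq:y}, we have $F_1=(y\cos r-\eta'-\eta^2)'=0$. By \eqref{eq:etaP},
\[
2F_0=(y\cos r)''+\eta'+2\eta'y\cos r-y^2 .
\]
This vanishes too, because \eqref{eq:y} gives
\begin{align*}
(y\cos r)''&=2y^3\sin^2r\cos r+y^2(2\sin^2r-\cos^2r)-y\cos r,\\
\eta'+2\eta'y\cos r&=-2y^3\sin^2r\cos r+y^2(2\cos^2r-\sin^2r)+y\cos r .
\end{align*}
Hence $f_n=A\phi_n+\eta\phi_n'$ is in the domain of $J$ and satisfies
$(J+W)f_n=\nu_n^2f_n$.

To see when $f_n\neq0$, note that $y(0)=\delta/p$ and that
$(\phi_n'/\phi_n)\sin r\to p|m|+1/2$ as $r\to0$. Consequently,
\[
\lim_{r\to0}\frac{f_n}{\phi_n}
=\big(n+\sigma|m|+\tfrac12\big)^2-\big(\delta|m|-\tfrac12\big)^2 .
\]
Since $\sigma>|\delta|$, this limit is positive unless $n=m=0$.

If $n=m=0$, then $\phi_0$ is a multiple of $\sqrt{\sin r}$, and we take $A=y$ and $B=0$
instead. Lemma~\ref{lem:identity} gives
\[
(J+W-\nu_0^2)(y\phi_0)=-\big(y''+y'\cot r+2\eta'y\big)\phi_0 .
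\]
The right-hand side is zero, because \eqref{eq:y} yields
$y''+y'\cot r=2y^3\sin^2r-2y^2\cos r=-2\eta'y$.

We have shown that every $\nu_n^2$ is an eigenvalue of $J+W$. If $n$ is so large that
$\nu_{n+1}^2-\nu_n^2>\|W\|_{L^\infty}$, then \eqref{eq:minmax} shows that $J+W$ has at most
$n+1$ eigenvalues in $(-\infty,\nu_n^2]$. These must be $\nu_0^2,\dots,\nu_n^2$, so there are
no other eigenvalues.
\end{proof}

\subsection{The two maps coincide}
The metric of Theorem~\ref{th:counter} has $\kappa=G^{-1/2}$. By \eqref{eq:G} it is of type
$(p,q)$, and the functions in \eqref{eq:ab} are
\[
a=0,\qquad b=-\tfrac14-V_1 .
\]
In particular $V_1,V_2\in\Ev$. By Lemma~\ref{lem:separation}, the operators $H_1$ and $H_2$
are the direct sums over $m\in\Z$ of
\[
J_{p|m|,q|m|}-\tfrac14\qquad\text{and}\qquad J_{p|m|,q|m|}+W-\tfrac14,
\]
respectively. By Lemma~\ref{lem:jacobi}(i) and Proposition~\ref{prop:isospectral}, each of
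them has an orthonormal basis of eigenfunctions with the eigenvalues
\[
z(z+1),\qquad z=n+\sigma|m|,\quad n\in\N_0,\ m\in\Z .
\]
If $k\sigma\in\N$, then $k^2z(z+1)=kz(kz+k)$ is an integer. Thus $\U_T^1=\U_T^2=\Id$ for
$T=2\pi k^2$. Finally, $\av W=0$ while $W(0)=-2\delta/p\neq0$, so $W$ is not constant. This
proves Theorem~\ref{th:counter}. \qed

\medskip
The two potentials are not related by an isometry either. Indeed, since $p\neq q$, one of the
poles is the only point of $M$ with its cone angle. Every isometry fixes that pole, and hence
preserves all radial functions.

\begin{corollary}\label{cor:examples}\sl
In each of the following settings there are two real potentials, with non-constant
difference, that have the same initial-to-final-state map at time $T$.
\begin{enumerate}
\item[(i)] For any $N\geq2$ and $T>0$, on some closed connected Riemannian orbifold of
dimension $N$, with smooth potentials.
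\item[(ii)] For any $\varepsilon>0$ and some $T>0$, on a closed convex surface of revolution
in $\R^3$ that is smooth except at one vertex and has Gauss curvature in
$(1-\varepsilon,1+\varepsilon)$, with radial potentials bounded by $\varepsilon$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take the product of the spindle of Theorem~\ref{th:counter} for $(p,q)=(1,3)$ with
the flat torus $(\R/2\pi\Z)^{N-2}$, and extend the potentials so that they are constant along
the torus. All the eigenvalues of both operators are integers, so both maps are the identity
at time $2\pi$. A rescaling gives any prescribed $T$.

For (ii), take $p=1$ and let $q\to1$ through rational numbers greater than $1$. Then
$\kappa\to1$ and $V_1,V_2\to0$ in $C^\infty$, and the curvature
\[
-\frac{\rho''}{\rho}=1-\frac{\kappa''+2\kappa'\cot r}{\kappa}
\]
tends to $1$ uniformly. For $q$ close to $1$, the function $\rho'$ therefore decreases
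strictly from $1$ to $-1/q$. The curve $r\mapsto\big(\rho(r),\int_0^r\sqrt{1-(\rho')^2}\big)$
generates a convex surface of revolution isometric to the spindle, whose only singular point
is at $r=\pi$.
\end{proof}

\section{Proof of Theorem~\ref{th:unique}}\label{sec:unique}

Assume that $\U_T^1=\U_T^2$, and suppose for a contradiction that $W=V_2-V_1$ is not
constant. Proposition~\ref{prop:resonance} gives $p+q\in\Q$, so the hypothesis of the theorem
leaves only the case $p=q$. In this case
\[
P_{p|m|,p|m|}=\frac{p^2m^2-1/4}{\sin^2r}.
\]
For $\tau\in\R$ and $j\in\{1,2\}$, define
\[
\Gamma_j(\tau)=\gamma\Big(\frac{p^2\tau-1/4}{\sin^2r},\ \tau a+b+V_j\Big).
\]
By \eqref{eq:gamma}, $\Gamma_j$ is a polynomial of degree at most two. By
Proposition~\ref{prop:resonance}, it vanishes at $\tau=m^2$ for every $m\in\Z$. Hence it
vanishes identically.

We now take $\tau_0=1/(4p^2)$, for which the first argument of $\gamma$ is zero. By
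\eqref{eq:variance}, the equality $\Gamma_j(\tau_0)=0$ means that $\tau_0a+b+V_j$ is
constant. This holds for both values of $j$, and $a$ and $b$ depend only on the metric. So
$W$ is constant, which is a contradiction.

Once $W$ is known to be constant, we have $\U_T^2=e^{-iTW}\U_T^1$, and therefore
$W\in(2\pi/T)\Z$. This proves Theorem~\ref{th:unique}. \qed

\begin{remark}\label{rm:higher}
The conclusion of Theorem~\ref{th:unique} also holds for radial potentials on $\Sph^N$,
$N\geq3$, with a smooth metric $\dd r^2+\rho(r)^2g_{\Sph^{N-1}}$. Here $p=q=1$. On spherical
harmonics of degree $l$, conjugation by $\rho^{(N-1)/2}$ turns $H_j$ into
\[
J_{\alpha,\alpha}+\alpha^2a+b_N+V_j,\qquad \alpha=l+\frac{N-2}{2},
\]
where
\[
b_N=-\frac a4+\frac{N-1}{2}\,\frac{\rho''}{\rho}
+\frac{(N-1)(N-3)}{4}\,\frac{(\rho')^2-1}{\rho^2}\in\Ev .
\]
If $W$ is not constant, the proof of Proposition~\ref{prop:resonance} shows that $\Gamma_j$,
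defined with $b_N$ in place of $b$, vanishes at the infinitely many points $\tau=\alpha^2$.
Evaluating at $\tau=1/4$ gives the same contradiction.
\end{remark}

\end{document}
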